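# The spectral gap for spin chains with a continuous family of valence bond ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nachtergaele proved that every finite set of generalized valence bond solid (GVBS) states is the set of ground states of a finite range Hamiltonian with a spectral gap. We extend his existence theorem, and the analysis of the gap, to infinite families. A compact family of pure GVBS states is the set of pure zero-energy states of a finite range interaction if and only if it is a complex analytic variety. If the variety is smooth and infinite, every parent Hamiltonian on $N$ sites has a gap of exact order $N^{-2}$. No symmetry is assumed. Smoothness cannot be omitted: we give singular families whose gaps have exact order $(N^2\log N)^{-1}$ and $N^{-z}$, for each integer $z\ge3$.

**Contents**

1. Introduction and main results
2. A general criterion for a gap
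3. The overlap of nearby GVBS states
4. The intersection property for analytic families
5. Construction of the interaction: proof of Theorem 1
6. The order of the gap: proof of Theorem 2
7. Examples, singular families, and open problems

## 1. Introduction and main results

The GVBS states, now usually called matrix product states, give a large class of spin chains whose ground states and gap can be controlled rigorously. Fannes, Nachtergaele and Werner [2] treated models with one ground state. Nachtergaele [1] treated any finite number, and so covered discrete symmetry breaking. Rozmán, Molnár and Schuch [4] recently sharpened the gap estimates for these finite families.

A broken continuous symmetry produces infinitely many ground states, and continuous families also occur without any symmetry. Our first question is which families are possible. For product states, Lastres and Moudgalya [7] describe the ground states by projective varieties, and they propose an extension to matrix product states. Theorem 1 gives one.

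Our second question is how fast the gap closes. For gapless frustration-free systems, upper bounds of order $N^{-2}$ follow from general principles [5,6]. The Heisenberg ferromagnet attains this order, but its analysis uses the permutation symmetry of the ground states. That symmetry is absent for entangled GVBS states, and I know of no earlier matching lower bound for a general family. Theorem 2 supplies it for all compact smooth families. Singularities are known to affect the dynamics of ferromagnets [8], and Theorem 3 shows that they can change the exponent of the gap.

We now fix notation. The space $\mathcal H_L=(\mathbb C^d)^{\otimes L}$ has an orthonormal basis $e_w$ indexed by words of length $L$. For a tuple $A=(A_1,\dots,A_d)$ of $k\times k$ matrices, define
$$\Gamma^A_L:\mathcal H_L\to M_k,\qquad \Gamma_L^Ae_w=A_w=A_{w_1}\cdots A_{w_L}.$$
The tuple is *normal* if $\Gamma^A_L$ is onto for some $L\geq1$, and hence for all larger $L$. Let $\mathfrak M_k$ be the set of normal tuples modulo $A\mapsto t\,gAg^{-1}$. It is a complex manifold, over which the normal tuples form a holomorphic principal $\mathbb C^\times\times PGL_k$ bundle [15].

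The points $x=[A]$ of $\mathfrak M=\bigsqcup_k\mathfrak M_k$ correspond bijectively and continuously to the translation invariant pure GVBS states $\omega_x$ [2,3]. Periodic states can be treated by first regrouping the chain. The density matrix of $\omega_x$ on $L$ sites has support
$$\mathcal G_L(x)=(\ker\Gamma_L^A)^\perp .$$
Let $W_L(x)$ be the orthogonal projection onto this space. For a family $X\subset\mathfrak M$, let $\mathcal G_L$ be the span of the $\mathcal G_L(x)$, $x\in X$, and let $G_L$ be its projection.

An *interaction* is an operator $h\ge0$ on some $\mathcal H_r$. Its translates are $h_t$, and $H_N=\sum_{t=1}^{N-r+1}h_t$. The gap $\gamma_N$ is the least nonzero eigenvalue of $H_N$. The *zero-energy states* are the states of the infinite chain that vanish on every $h_t$. They form a face $\mathcal F_h$ of the state space. We call $h$ a *parent interaction* of $X$ if $\ker H_N=\mathcal G_N$ for all large $N$. This is the kernel hypothesis of [1].

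**Theorem 1 (existence of the interaction).** *Let $X\subset\mathfrak M$ be compact and nonempty. There is an interaction whose pure zero-energy states are exactly the $\omega_x$, $x\in X$, if and only if $X$ is a complex analytic subset of $\mathfrak M$. In that case $1-G_r$ is a parent interaction for all large $r$, and every parent interaction satisfies*
$$\mathcal F_h=\Big\{\int_X\omega_x\,d\nu(x):\ \nu\text{ a probability measure on }X\Big\}.$$

**Theorem 2 (order of the gap).** *Let $X\subset\mathfrak M$ be an infinite compact complex submanifold. Its components may have different dimensions and different $k$. For every parent interaction there are $c,C>0$ such that, for all large $N$,*
$$cN^{-2}\le\gamma_N\le CN^{-2}.$$

For finite $X$ the gap stays open [1]. The order of the gap is therefore determined for every compact smooth family.

**Theorem 3 (singular families).** *Let $d=3$ and $s\ge3$. Let $X_s=\{A_1^s=A_2^s\}\subset\mathfrak M_1=\mathbb P^2$, a union of $s$ lines through one point. Every parent interaction of $X_s$ has*
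$$\gamma_N\asymp (N^2\log N)^{-1}\quad(s=3),\qquad \gamma_N\asymp N^{1-s}\quad(s\ge4).$$

The lower bound in Theorem 2 follows a scheme known from conservative stochastic dynamics [11,12]. One proves a gap for a long-range operator and compares it with the local one by a moving particle lemma. For the first step we combine Knabe's method [9] with Caputo's reduction to three particles [10]. The second step cannot use transpositions of spins. Instead we transport blocks that act as scalars on the auxiliary space. Such central polynomials were applied to matrix product states, for another purpose, by Navascués and Vértesi [13].

Throughout, $c,C>0$ and $\theta<1$ denote constants independent of the length of the chain.

## 2. A general criterion for a gap

For $Y\ge0$, write $\operatorname{gap}Y\ge\lambda$ if $Y^2\ge\lambda Y$. Let $n\ge4$. Suppose we are given an orthogonal projection $q_{ij}$ for each pair $\{i,j\}\subset\{1,\dots,n\}$, and another one, $b_j$, for each pair $\{j,j+1\}$. Put $\delta=1/200$ and assume the following.

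**C1.** Projections attached to equal or disjoint pairs commute.

**C2.** For every triple, $\operatorname{gap}(q_{ij}+q_{il}+q_{jl})\ge7/5$. Let $R_{ijl}$ be the projection onto the range of this sum.

**C3.** The operators $b_j+R_{j,j+1,l}$ and $b_j+b_{j+1}+R_{j,j+1,j+2}$ have gap at least $1-\delta$.

**Proposition 4.** *Let $D=\sum_jb_j$ and $K=\frac1n\sum_{i<j}q_{ij}$. Under C1–C3, $\operatorname{gap}(D+100K)\ge1/2$.*

*Proof.* We estimate the three terms in the square.

*The term $K^2$.* Let $\Sigma$ be the sum of the anticommutators of the $q$'s over unordered couples of pairs sharing one index. Summing C2 over triples gives $\Sigma\ge\frac25(n-2)nK$. By C1, $(nK)^2\ge nK+\Sigma$. Hence
$$K^2\ge\tfrac25K.\tag{2.1}$$

*The term $D^2$.* Since $q_{ij}\le R_{ijl}$, C2 gives
$$q_{ij}\le R_{ijl}\le\tfrac52(q_{il}+q_{jl}).\tag{2.2}$$
Put $K_i=\frac1n\sum_{l\ne i}q_{il}$, so that $\sum_iK_i=2K$. Averaging (2.2) over $l$ gives $q_{ij}\le5(K_i+K_j)$. Using (2.2) again,
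$$\sum_jR_{j,j+1,j+2}\le5\sum_jq_{j,j+1}\le100K.$$
For $Y=b_j+b_{j+1}$ and $R=R_{j,j+1,j+2}$, C3 gives
$$(1-\delta)Y\le(Y+R)^2\le\tfrac98Y^2+9R.$$
Thus $\{b_j,b_{j+1}\}\ge-\frac18Y-8R$. Summing over $j$,
$$D^2\ge\tfrac34D-800K.\tag{2.3}$$

*The cross term.* Let $q=q_{jl}+q_{j+1,l}$ with $l\neq j,j+1$. By (2.2), $b_j+3q$ dominates $b_j+R_{j,j+1,l}$ and has the same kernel. Therefore
$$(1-\delta)b_j\le(b_j+3q)^2\le b_j+3\{b_j,q\}+18q.$$
The remaining anticommutators in $\{D,K\}$ are nonnegative by C1, so
$$\{D,K\}\ge-\tfrac\delta3D-24K.\tag{2.4}$$

Together, (2.1), (2.3) and (2.4) give $(D+100K)^2\ge\frac7{12}D+800K\ge\frac12(D+100K)$. ∎

## 3. The overlap of nearby GVBS states

Define the transfer operator $\mathbb E_{A,A'}(Y)=\sum_iA_iYA_i'^*$. We use three known facts.

* Every $x$ has a *normalized* representative $A$, with $\mathbb E_{A,A}(1)=1$. It satisfies $\mathbb E_{A,A}^L(Y)=\operatorname{tr}(\rho Y)1+O(\theta^L)$ for an invertible density matrix $\rho$ [2,3].
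* If $A,A'$ are normalized and represent different points, then $\mathbb E_{A,A'}$ has spectral radius less than 1 [1, Section 4].
* A state whose density matrices on all long intervals are supported in $\mathcal G_L(x)$ equals $\omega_x$ [2].

Let $A(z)$ be a holomorphic local choice of representatives, with $A=A(0)$ normalized. For small $z,z'$, the operator $\mathbb E_{A(z),A(z')}$ has a simple dominant eigenvalue $\lambda(z,z')$. This eigenvalue and its spectral projection $\Pi(z,z')$ are holomorphic in $(z,\bar z')$, and
$$\mathbb E^L_{A(z),A(z')}=\lambda(z,z')^L\big(\Pi(z,z')+O(\theta^L)\big).\tag{3.1}$$

The Hermitian form $g=\partial_z\partial_{\bar z'}\log\lambda|_{z'=z}$ does not depend on the representatives. It is the metric studied in [15], and we recall why it is positive definite. Let $B$ be the derivative of $A(z)$ along a nonzero tangent vector. A change of representatives can add $aA_i+[Y,A_i]$ to $B_i$, for any scalar $a$ and matrix $Y$. This adds $a1+Y-\mathbb E_{A,A}(Y)$ to $\sum_iB_iA_i^*$, so we may arrange
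$$\sum_iB_iA_i^*=0.\tag{3.2}$$
The eigenvalue and right eigenvector then have no first-order correction in this direction. Perturbation theory gives the squared length of the tangent vector as $\sum_i\operatorname{tr}(\rho B_iB_i^*)$. This is positive because $B\neq0$.

For a compact submanifold $X$, let $m=m(x)$ be its complex dimension at $x$. Let $\mu$ be the volume measure of $g$, which is counting measure on isolated points. Let $\operatorname{dist}$ be the Riemannian distance, truncated at 1. The next lemma is a version of local asymptotic normality; compare [14].

**Lemma 5.** *Each $x\in X$ is the centre of a chart of $X$ with holomorphic representatives $A(z)$, where $A(0)$ is normalized, such that*
$$\lambda(z,0)=1,\qquad\log\lambda(z,z')=z\cdot\bar z'+O(|z|^3+|z'|^3).\tag{3.3}$$
*Put $F_L(z)\psi=(\Gamma_L^{A(z)}\psi)\rho^{-1/2}$, with $\rho$ taken at the centre, and give $M_k$ the Hilbert–Schmidt norm. Then*
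$$F_L(z)F_L(z')^*=\lambda(z,z')^L\big(1+O(|z|+|z'|+\theta^L)\big).\tag{3.4}$$
*The radii and constants are uniform in $x$. Moreover,*
$$\|W_L(x)W_L(y)\|\le Ce^{-cL\operatorname{dist}(x,y)^2}\qquad(x,y\in X).\tag{3.5}$$

*Proof.* Divide $A(z)$ by $\lambda(z,0)$ and choose linear coordinates that are orthonormal for $g$. This gives (3.3). Uniformity follows by recentring finitely many charts.

In terms of matrix units,
$$\langle e_{ab},\Gamma^A_L\Gamma_L^{A'*}e_{cd}\rangle=\mathbb E_{A,A'}^L(e_{bd})_{ac}.$$
Under this rearrangement of entries, $\Pi(0,0)$ becomes the map $Y\mapsto Y\rho$. So (3.1) implies (3.4).

For large $L$ we have $W_L=F_L^*(F_LF_L^*)^{-1}F_L$. Thus $\|W_L(0)W_L(z)\|\le C\lambda(z,z)^{-L/2}$, which proves (3.5) for nearby points. The remaining pairs form a compact set on which the normalized transfer operators have spectral radius below 1. Their powers are therefore uniformly $O(\theta^L)$. ∎

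We call these charts *normal*, and take them small enough that $\lambda(z,z)\ge1$.

## 4. The intersection property for analytic families

In this section $X$ is a compact analytic subset, possibly singular, with its reduced structure. The intersection property will follow from the finite presentation of an algebra.

Let $\mathcal E_L$ be the vector bundle on $X$ whose sections are the holomorphic matrix functions of the representative with $f(t\,gAg^{-1})=t^Lgf(A)g^{-1}$. The scalar sections form a line subbundle $\mathcal L^L$, and $\mathcal E_L=\mathcal E_0\otimes\mathcal L^L$. The maps $\Gamma_L^A$ combine into
$$\Gamma_L:\mathcal H_L\to\mathcal C_L:=H^0(X,\mathcal E_L),\qquad I_L:=\ker\Gamma_L=\mathcal G_L^\perp.$$
Together they form an algebra homomorphism $\Gamma$ from the tensor algebra to $\mathcal C=\bigoplus_L\mathcal C_L$. Denote its image by $\mathcal B$.

We use the following form of Serre's theorems [16].

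**(S)** *Let a compact analytic space be embedded in projective space by a space $U$ of sections of a line bundle $\mathcal O(1)$, and let $\mathcal S$ be a coherent sheaf. Then $\bigoplus_{j\ge0}H^0(\mathcal S(j))$ is a finitely generated $\operatorname{Sym}U$-module. If $V\subset H^0(\mathcal S)$ generates $\mathcal S$, then $U^jV=H^0(\mathcal S(j))$ for all large $j$.*

**Lemma 6.** *For all large $L$, the sections of $\mathcal L^L$ embed $X$ in projective space, and $\Gamma_L$ is onto.*

*Proof.* By compactness there is $L_0$ such that every $\Gamma_L^A$, $[A]\in X$, is onto for $L\ge L_0$. Let $\mathcal T_L$ be the span of the products of traces $\operatorname{tr}A_w$ of total degree $L$. These sections have no common zero for $L\ge L_0$. We have
$$\sum_{|w|=L}\operatorname{tr}A_w\,\overline{\operatorname{tr}A'_w}=\operatorname{Tr}\mathbb E_{A,A'}^L.$$
For normalized tuples this tends to 1 if $A=A'$, and to 0 if the points differ. So any two points are separated by some $\mathcal T_L$.

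By (3.1) and Cauchy's estimates, the map $[A]\mapsto[\operatorname{tr}A_w]_{|w|=L}$ pulls the Fubini–Study form back to $Lg+o(1)$ at a given point of $\mathfrak M$. For large $L$ it is therefore an embedding near that point. Since $\mathcal T_L\mathcal T_{L'}\subset\mathcal T_{L+L'}$, separation of points and tangent vectors persists from degree $L$ to all degrees at least $L+L_0$. Compactness of $X\times X$ now shows that $\mathcal T_L$ embeds $X$ for all large $L$.

For surjectivity we use a device of Razmyslov [17]. Let $k$ be the largest matrix size occurring in $X$, and let $X'=X\cap\mathfrak M_k$. Consider the Capelli polynomial
$$\operatorname{cap}(y;v)=\sum_{\tau\in S_{k^2}}\operatorname{sgn}(\tau)\,v_0y_{\tau(1)}v_1\cdots y_{\tau(k^2)}v_{k^2}.$$
It is alternating in $k^2$ variables, so it vanishes on smaller matrices. Its values span $M_k$: take the $y_j$ to be all the matrix units, and choose matrix units $v_j$ that select $\tau=\mathrm{id}$. On $M_k$, as a function of $y$, it is a multiple of the determinant. Left multiplication by $a$ has trace $k\operatorname{tr}a$, so
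$$\sum_j\operatorname{cap}(y_1,\dots,ay_j,\dots,y_{k^2};v)=k\operatorname{tr}(a)\operatorname{cap}(y;v).$$

The values of $\operatorname{cap}$ on homogeneous elements of $\mathcal B$ thus span a graded subspace of $\mathcal B$ that is stable under multiplication by traces. Its elements vanish off $X'$. In each large degree they span every fibre over $X'$, and so generate the sheaf there. Apply (S) with $U=\mathcal T_p$ for a large $p$, in each residue class of degrees modulo $p$. It follows that $\mathcal B$ contains all sections of large degree supported on $X'$. Induction on the number of matrix sizes, applied to $X\setminus X'$, completes the proof. ∎

Fix $p$ for which both conclusions hold. Put $U=H^0(X,\mathcal L^p)$ and $Z=\Gamma_p^{-1}(U)\subset\mathcal H_p$. The elements of $U$ are central in $\mathcal C$. Hence, for $\zeta,\chi\in Z$ and $y\in\mathcal H_L$,
$$\zeta\otimes y-y\otimes\zeta\in I_{L+p},\qquad \zeta\otimes y\otimes\chi-\chi\otimes y\otimes\zeta\in I_{L+2p}.\tag{4.1}$$

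**Proposition 7 (intersection property).** *For all large $r$ and all $N\ge r$,*
$$\mathcal G_N=\bigcap_{t=0}^{N-r}\mathcal H_t\otimes\mathcal G_r\otimes\mathcal H_{N-r-t}.$$

*Proof.* By (S), $\mathcal C$ is a finite module over the Noetherian ring $\operatorname{Sym}U$. So is its submodule $\mathcal B$. It follows that $\mathcal B$ is a finitely presented algebra. As generators take a basis of $U$ and finitely many module generators, including 1. As relations take the centrality of $U$, the multiplication table of the module generators, and a finite generating set of module relations.

Finite presentation does not depend on the finite generating set. Thus the two-sided ideal $\bigoplus_LI_L$ is generated in degrees at most $r$, for all large $r$. This says that $I_N=\sum_t\mathcal H_t\otimes I_r\otimes\mathcal H_{N-r-t}$. Take orthogonal complements. ∎

The space $Z$ also detects the point of $X$ that a block represents.

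**Lemma 8.** *(i) Let $Z'\subset Z$ have codimension at most one. Then $Z'\otimes\mathcal H_{L-p}+I_L$ equals either $\mathcal H_L$ for all large $L$, or $\mathcal G_L(x)^\perp$ for one $x\in X$ and all large $L$. For $Z'=Z$ the first case holds.*

*(ii) For large $L,L'$ with $|L-L'|\le1$, the orthogonal complement of $\bigvee_{x\in X}\mathcal G_L(x)\otimes\mathcal G_{L'}(x)$ is spanned by $I_L\otimes\mathcal H_{L'}$, $\mathcal H_L\otimes I_{L'}$, and the vectors*
$$(\zeta\otimes y)\otimes(\chi\otimes y')-(\chi\otimes y)\otimes(\zeta\otimes y'),\qquad\zeta,\chi\in Z.$$

*Proof.* (i) The space $\Gamma(Z')$ is either $U$ or the space of linear forms vanishing at one point of $\mathbb P(U^*)$. On $X$ it therefore generates the unit ideal or the ideal of a point $x$. Apply (S) to the product of this ideal with $\mathcal E_L$, in each residue class of $L$ modulo $p$, and use Lemma 6.

(ii) By Lemma 6, the quotient of $\mathcal H_L\otimes\mathcal H_{L'}$ by the first two subspaces is $H^0(X\times X,\mathcal E_L\boxtimes\mathcal E_{L'})$. The complement in question corresponds to the sections vanishing on the diagonal. Because $U$ embeds $X$, the minors $\Gamma\zeta\boxtimes\Gamma\chi-\Gamma\chi\boxtimes\Gamma\zeta$ generate the ideal of the diagonal. Apply (S) on $X\times X$, embedded by $U\otimes U$, for each residue of $L$ and each value of $L-L'$. ∎

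## 5. Construction of the interaction: proof of Theorem 1

The condition $\omega_{[A]}(h)=0$ is equivalent to $\Gamma_r^Ah=0$, which is holomorphic in $A$. This proves that analyticity is necessary.

Conversely, let $X$ be analytic. Proposition 7 shows that $1-G_r$ is a parent interaction for large $r$. For any parent interaction, the zero-energy states are those whose local density matrices are supported in the spaces $\mathcal G_L$. They include all $\omega_x$, $x\in X$.

Let $\eta$ be an extreme point of $\mathcal F_h$. It is pure, since $\mathcal F_h$ is a face. Choose $t_j\to\infty$ such that the translates of $\eta$ by $t_j$ converge to some $\eta'\in\mathcal F_h$. By Lemma 8(i) with $Z'=Z$, there is $\chi\in Z$ with $\eta'(|\chi\rangle\langle\chi|)>0$, where the observable acts on the sites $1,\dots,p$. Put
$$Z'=\{\zeta\in Z:\eta'(|\chi\rangle\langle\zeta|)=0\}.$$
Let a subscript denote translation. For any fixed $t$ and large $j$, (4.1) gives
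$$\eta\big(|\zeta\rangle\langle\zeta|_t\,|\chi\rangle\langle\chi|_{t_j}\big)=\eta\big(|\zeta\rangle\langle\chi|_t\,|\chi\rangle\langle\zeta|_{t_j}\big).$$
Pure states cluster, so both sides factorize as $j\to\infty$. Hence $\eta(|\zeta\rangle\langle\zeta|_t)=0$ for all $\zeta\in Z'$ and all $t$.

By Lemma 8(i), the density matrices of $\eta$ on all long intervals are supported in $\mathcal G_L(x)$ for a single $x\in X$. Thus $\eta=\omega_x$. The mixtures $\int\omega_x\,d\nu$ form a compact convex set, so the Krein–Milman theorem finishes the proof. ∎

## 6. The order of the gap: proof of Theorem 2

Let $h$ be a parent interaction, and write $G_{[a,b]}$ for $G_{b-a+1}$ acting on the sites $a,\dots,b$. For each fixed $L$ and all large $N$,
$$\sum_{t=0}^{N-L}\big(1-G_{[t+1,t+L]}\big)\le C_LH_N.\tag{6.1}$$
To see this, enlarge each interval to a fixed length at which the kernel hypothesis holds, and use the gap at that length. Also $h\le\|h\|(1-G_r)$, where $r$ is the range of $h$. Thus any two parent interactions give comparable Hamiltonians, whether or not $X$ is smooth.

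For the rest of this section $X$ is a compact submanifold.

### Three long blocks

Take three blocks of lengths $L_1,L_2,L_3\in\{\ell,\ell+1\}$. A *pattern* $\sigma$ is a nonempty set $J\subset\{1,2,3\}$ divided by bars into strings of consecutive labels. Each string is treated as one interval. For example,
$$W_{12|3}(x)=W_{L_1+L_2}(x)\otimes W_{L_3}(x),\qquad W_{1|3}(x)=W_{L_1}(x)\otimes1\otimes W_{L_3}(x).$$
Let $S_\sigma$ project onto the span of the ranges of the $W_\sigma(x)$, $x\in X$. Define
$$T_\sigma=\int_X(|J|\ell/\pi)^{m(x)}\,W_\sigma(x)\,d\mu(x).$$
For large $\ell$, $W_\sigma(x)$ is continuous in $x$, so $T_\sigma$ and $S_\sigma$ have the same range.

In a normal chart,
$$F_{L+L'}(z)(\psi\otimes\psi')=(F_L(z)\psi)\,\rho^{1/2}\,(F_{L'}(z)\psi').$$
Joining two blocks therefore contracts two auxiliary indices with the unit vector $\rho^{1/2}$. Let $V_\sigma$ be the coisometry on $M_k^{\otimes J}$ that performs all the joins of $\sigma$, and put $\beta_\sigma=V_\sigma^*V_\sigma$. The projections $\beta_{12}$ and $\beta_{23}$ act on different indices. They commute, and $\beta_{123}=\beta_{12}\beta_{23}$.

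Write $F_J(u)=\bigotimes_{i\in J}F_{L_i}(u_i/\sqrt\ell)$ and $\hat v=(v,\dots,v)$. The operator $W_\sigma(v/\sqrt\ell)$ projects onto the range of $(V_\sigma F_J(\hat v))^*$. By (3.3) and (3.4), as $\ell\to\infty$,
$$F_J(u)W_\sigma(v/\sqrt\ell)=e^{\sum_{i\in J}u_i\cdot\bar v-|J||v|^2}\big(V_\sigma^*+o(1)\big)V_\sigma F_J(\hat v),\tag{6.2}$$
uniformly for bounded $u,v$ and in the centre of the chart.

We also use Bargmann's reproducing formula. If $f$ is entire on $\mathbb C^m$ and $|f(v)|\le Ce^{a|v|^2/2}$, then
$$\int(a/\pi)^me^{a\,w\cdot\bar v-a|v|^2}f(v)\,d^{2m}v=f(w).\tag{6.3}$$

The first lemma is an analogue of the leading Bergman kernel asymptotics [18].

**Lemma 9.** *The nonzero eigenvalues of $T_\sigma$ tend uniformly to 1 as $\ell\to\infty$. In particular, $\|T_\sigma-S_\sigma\|\to0$.*

*Proof.* Omit the blocks outside $J$. Take any sequence of eigenvectors $T_\sigma\psi_\ell=\Lambda_\ell\psi_\ell$ with $\Lambda_\ell>0$ and $\ell\to\infty$. Normalize them by $\max_x\|W_\sigma(x)\psi_\ell\|=1$, and centre a normal chart at a maximizing point $x_\ell$. Pass to a subsequence on which $x_\ell$ stays in one component.

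The functions $f_\ell(v)=V_\sigma F_J(\hat v)\psi_\ell$ are holomorphic. By (3.4), $|f_\ell(0)|\to1$, and $|f_\ell(v)|\le(1+o(1))e^{|J||v|^2/2}$ on bounded sets. By Montel's theorem a subsequence converges locally uniformly to an entire function $f$ with $|f(0)|=1$.

Apply $V_\sigma F_J(0)$ to the eigenvalue equation. By (3.5) and the normalization, the integrand at $y$ is bounded by $C\ell^{m(y)}e^{-c\ell\operatorname{dist}(x_\ell,y)^2}$. Dominated convergence, (6.2) and (6.3) give $\Lambda_\ell f_\ell(0)\to f(0)$. So every sequence of nonzero eigenvalues has a subsequence tending to 1. ∎

**Lemma 10.** *As $\ell\to\infty$,*
$$\begin{aligned}
S_{1|2}+S_{1|3}+S_{2|3}-\tfrac32S_{1|2|3}&\le\tfrac32+o(1),&&\text{(a)}\\
S_{12}+S_{1|2|3}-S_{12|3}&\le1+o(1),&&\text{(b)}\\
S_{12}+S_{23}+S_{1|2|3}-S_{123}&\le2+o(1).&&\text{(c)}
\end{aligned}$$

*Proof.* Write any of the left sides as $\sum c_\sigma S_\sigma$. All $S_\sigma$ and $T_\sigma$ commute with the one-block projections $S_1,S_2,S_3$. On $\ker S_i$ at most one term survives, with coefficient 1, so the bounds hold there. By Lemma 9 it remains to bound the largest eigenvalue $\Lambda_\ell$ of $\sum c_\sigma T_\sigma$ on $\mathcal G_{L_1}\otimes\mathcal G_{L_2}\otimes\mathcal G_{L_3}$. Let $\Lambda$ be a limit point of $\Lambda_\ell$. We pass to subsequences freely.

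*Step 1: the limiting equation.* Normalize the eigenvector by
$$\max_{X^3}\|W_{L_1}(x_1)\otimes W_{L_2}(x_2)\otimes W_{L_3}(x_3)\,\psi_\ell\|=1,$$
and let $(x_1,x_2,x_3)$ be a maximizing point. We may assume that each $\sqrt\ell\operatorname{dist}(x_i,x_j)$ is bounded or tends to infinity. Boundedness divides the three labels into clusters. For each cluster choose a normal chart centred at one of its points. We may assume that the centres and their matrices $\rho$ converge.

Put $f_\ell(u)=F_{\{1,2,3\}}(u)\psi_\ell$, using for each label the chart of its cluster. As before, $f_\ell$ converges to an entire function $f$ with $|f(u)|\le e^{|u|^2/2}$. The maximizing point has bounded coordinates $u$, so $f\ne0$.

Apply $F_{\{1,2,3\}}(u)$ to the eigenvalue equation, with $u$ fixed. Let $y_i$ be the point with coordinate $u_i/\sqrt\ell$. By (3.5) and the normalization, the integrand of the term $\sigma$ at $y$ is bounded by
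$$C_u\,\ell^{m(y)}\prod_{i\in J}e^{-c\ell\operatorname{dist}(y_i,y)^2}.$$
If $J$ meets two clusters, the term tends to zero. Otherwise, (6.2), (6.3) and dominated convergence show that it tends to $\beta_\sigma f(P_Ju)$. Here $P_J$ is the orthogonal projection that replaces the $u_i$, $i\in J$, by their mean. With $\Pi_Jf=f\circ P_J$, we obtain
$$\Lambda f=\sum_{\sigma:\ J\text{ in one cluster}}c_\sigma\beta_\sigma\Pi_Jf.\tag{6.4}$$

*Step 2: its eigenvalues.* The right side preserves degree. So we may replace $f$ by a nonzero homogeneous Taylor component, of degree $j$ say. On symmetric tensors of degree $j$, $\Pi_J$ acts as the orthogonal projection $P_J^{\otimes j}$. It commutes with all $\beta_\sigma$. If there is more than one cluster, (6.4) has at most one term, and $\Lambda\le1$. Assume therefore that there is one cluster.

For (a), use the identity
$$P_{12}+P_{13}+P_{23}=\tfrac32(1+P_{123}).$$
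Split each of the $j$ tensor factors into the range and kernel of $P_{123}$. If all factors lie in the range, the operator in (6.4) equals $3-\frac32$. If some factor lies in the kernel, bound each $P_J^{\otimes j}$ by $P_J$ acting on that factor alone. The identity then gives the bound $\frac32$.

For (b) and (c), split according to $\Pi_{123}$, which commutes with every term. On its kernel only one projection survives in (b), and two in (c). On its range all $\Pi_J$ equal 1. The operators there are $1$ and $2-(1-\beta_{12})(1-\beta_{23})$, respectively. ∎

### The lower bound

Fix a large $\ell$. For large $N$, divide $[1,N]$ into $n\geq4$ consecutive blocks of length $\ell$ or $\ell+1$. Put
$$q_{ij}=1-S_{i|j},\qquad b_j=1-G_{\text{blocks }j,\,j+1}.$$
Condition C1 holds because $q_{j,j+1}\le b_j$. Since $S_{i|j|l}\le S_{i|j}$, Lemma 10(a) gives C2, with $R_{ijl}=1-S_{i|j|l}$. In (b) and (c), the subtracted projection is dominated by each of the others. Restricting to its kernel gives C3.

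The operator $D+100K$ vanishes on $\mathcal G_N$. For large $\ell$ we also have $\ker D\subset\ker H_N=\mathcal G_N$. Proposition 4 therefore yields
$$1-G_N\le2(D+100K).\tag{6.5}$$
From now on, constants may depend on $\ell$.

**Lemma 11 (moving a central block).** *For all $i<j$, $q_{ij}\le CNH_N$.*

*Proof.* Let $Q_{ij}$ project onto the span of the vectors $\zeta\otimes\chi-\chi\otimes\zeta$, $\zeta,\chi\in Z$, placed on the first $p$ sites of blocks $i$ and $j$. Lemma 8(ii) concerns spaces of fixed finite dimension, so it gives
$$q_{ij}\le C\big((1-S_i)+(1-S_j)+Q_{ij}\big).$$
The first two terms are controlled by (6.1).

Fix $\psi\in\mathcal H_N$ and unit vectors $\zeta,\chi\in Z$. For $a+p\le b$, define $\psi(\zeta,a;\chi,b)\in\mathcal H_{N-2p}$ by contracting $\psi$ with $\zeta$ on $[a+1,a+p]$ and with $\chi$ on $[b+1,b+p]$. The other sites keep their order.

The map $y\mapsto\zeta\otimes y-y\otimes\zeta$ on $\mathbb C^d$ has norm at most 2, and its range lies in $I_{p+1}$ by (4.1). Contraction with $\chi$ has norm 1. Hence, for $a+p<b$,
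$$\|\psi(\zeta,a;\chi,b)-\psi(\zeta,a+1;\chi,b)\|\le2\|(1-G_{[a+1,a+p+1]})\psi\|.$$
In the same way,
$$\|\psi(\zeta,b-p;\chi,b)-\psi(\chi,b-p;\zeta,b)\|\le2\|(1-G_{[b-p+1,b+p]})\psi\|.$$

Move $\zeta$ next to $\chi$, exchange them, and move $\chi$ back to position $a$. This takes at most $2N$ steps and uses each interval at most three times. The Cauchy–Schwarz inequality and (6.1) give
$$\|\psi(\zeta,a;\chi,b)-\psi(\chi,a;\zeta,b)\|^2\le CN\langle\psi,H_N\psi\rangle.$$
Summing over $\zeta,\chi$ in an orthonormal basis of $Z$ bounds $\|Q_{ij}\psi\|^2$. ∎

Lemma 11 gives $K\le CN^2H_N$, and (6.1) gives $D\le CH_N$. By (6.5), $\gamma_N\ge cN^{-2}$.

### The upper bound

We use a spin wave. Since $X$ is infinite, it has a nonzero tangent vector at some $x=[A]$, with $A$ normalized. Represent it by a curve of tuples whose derivative $B$ satisfies (3.2). Fix a unit vector $\alpha\in\mathbb C^k$ and put
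$$\Psi_j=\sum_w\overline{\langle\alpha,A_{w_1}\cdots B_{w_j}\cdots A_{w_N}\alpha\rangle}\;e_w,\qquad\psi=\sum_j\varphi(j)\Psi_j.$$
Choose a real function $\varphi$, supported in the middle third of the chain, with
$$|\varphi|\le1,\qquad|\varphi(j+1)-\varphi(j)|\le C/N,\qquad\sum\varphi=0,\qquad\sum\varphi^2\ge cN.$$
For $i,j$ in the middle third, (3.2) gives $\langle\Psi_i,\Psi_j\rangle=c_0\delta_{ij}+O(\theta^{N/3})$, where $c_0=\langle\alpha,\rho\alpha\rangle\sum_l\operatorname{tr}(\rho B_lB_l^*)>0$. Thus $\|\psi\|^2\ge cN$.

The term $h_t$ annihilates $\Psi_j$ when $j$ lies outside its support. It also annihilates the sum of the $\Psi_j$ over its support. Indeed, that sum is the derivative of a curve in $\ker h_t$, obtained by varying the tuple on those sites only. Subtracting $\varphi(t)$ from $\varphi$ on the support gives $\|h_t^{1/2}\psi\|\le C/N$. Hence $\langle\psi,H_N\psi\rangle\le C/N$.

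It remains to show that $\psi$ is almost orthogonal to $\mathcal G_N$. The entries of $\Gamma_N^{A'}\Psi_j$ are matrix elements of
$$\mathbb E_{A',A}^{\,j-1}\,\mathbb E_{A',B}\,\mathbb E_{A',A}^{\,N-j}.$$
Let $A'=A(z)$ lie in the normal chart at $x$. Since $\lambda(z,0)=1$, this product is independent of $j$ in the middle third, up to $O(\theta^{N/3})$. The constant part cancels because $\sum\varphi=0$. For normalized $A'$ outside the chart, the product itself is exponentially small. By (3.4), $\sup_{y\in X}\|W_N(y)\psi\|\le Ce^{-cN}$.

Lemma 9, for a single block of length $N$, now gives
$$\|G_N\psi\|^2\le2\int_X(N/\pi)^{m(y)}\|W_N(y)\psi\|^2\,d\mu(y)\longrightarrow0.$$
Therefore $\gamma_N\le\langle\psi,H_N\psi\rangle/\|(1-G_N)\psi\|^2\le CN^{-2}$. This proves Theorem 2. ∎

## 7. Examples, singular families, and open problems

**Example 1. Product states.** For $k=1$, Theorem 2 applies to every smooth subvariety of $\mathbb P^{d-1}$ of positive dimension. The whole space $\mathbb P^{d-1}$ gives the $SU(d)$ ferromagnet.

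**Example 2. Entangled families.** Every smooth projective variety occurs as a family $X$, for any $k$. The $(k^2+m)$-tuples that fail to span $M_k$ form a cone of codimension $m+1$. A generic such tuple depending linearly on $v\in\mathbb C^{m+1}$ therefore spans $M_k$ for all $v\ne0$. Append the matrices $v_01,\dots,v_m1$. The resulting map $\mathbb P^m\to\mathfrak M_k$ is an embedding, since the appended matrices recover $[v]$. Restrict it to any smooth subvariety.

**Example 3. Broken continuous symmetry.** Let $X$ be an orbit of a compact group of on-site unitaries. By Theorem 1, $X$ is the exact set of pure zero-energy states of an interaction if and only if it is a complex submanifold. The interaction $1-G_r$ is then invariant under the group. In particular, a circle never occurs.

**Example 4. Lines through a point: proof of Theorem 3.** Let $\Theta_t$ exchange sites $t$ and $t+1$, and put $\xi=(e_1^{\otimes s}-e_2^{\otimes s})/\sqrt2$. Consider
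$$H=\sum_t(1-\Theta_t)+\sum_t|\xi\rangle\langle\xi|_{[t+1,t+s]}.$$
Its kernel consists of the symmetric tensors orthogonal to the ideal generated by $A_1^s-A_2^s$. This polynomial is squarefree, so the kernel is $\mathcal G_N$. Thus $\sum_{t<s}(1-\Theta_t)+|\xi\rangle\langle\xi|$ is a parent interaction, and its Hamiltonian is comparable to $H$. By the remark after (6.1), it suffices to treat $H$.

Call a site in state $e_1$ or $e_2$ a particle. The particle number $n$ is conserved. Below, $J=\{j_1<\dots<j_s\}$ runs over subsets of $[1,N]$. Two such sets are neighbours if they differ by moving one element one step. For a function $\phi$ on these sets, define
$$\mathcal D(\phi)=\sum_{J\sim J'}\|\phi(J)-\phi(J')\|^2+\sum_{J\text{ an interval}}\|\phi(J)\|^2.$$
Put $\tau_N=N^2\log N$ for $s=3$, and $\tau_N=N^{s-1}$ for $s\ge4$.

*Upper bound.* Let $\xi_J$ have $\xi$ on $J$ and $e_3$ elsewhere. These vectors are orthonormal and orthogonal to $\mathcal G_N$. The vector $\sum_Jf(J)\xi_J$ has energy $\mathcal D(f)$.

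For $s\ge4$ take $f=1$. The energy is at most $N$, and the squared norm is $\binom Ns$.

For $s=3$ take $f=\log w$, where $w=j_3-j_1-1$. This vanishes on intervals. There are at most $Nw$ sets with a given $w$, and the increments of $f$ there are $O(1/w)$. So the energy is $O(N\log N)$, while the squared norm is at least $cN^3\log^2N$. In both cases $\gamma_N\le C/\tau_N$.

*Lower bound.* We first show that every Hilbert space valued $\phi$ satisfies
$$\sum_J\|\phi(J)\|^2\le C\tau_N\mathcal D(\phi).\tag{7.1}$$
Use the coordinates $y_i=j_i-i$, and extend $\phi$ symmetrically to the cube $\{0,\dots,N-s\}^s$. This changes the sums by bounded factors. Each slice with fixed $y_1$ is a cube of dimension $s-1$. It contains the point $o=(y_1,\dots,y_1)$, which represents an interval. The effective resistance between two points of a slice is $O(\log N)$ in dimension two and $O(1)$ in higher dimensions [19, Chapter 2]. This bounds $\|\phi(y)-\phi(o)\|^2$ by that factor times the sum of squared increments in the slice. Summing over $y$ gives (7.1).

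Let $P$ project onto the symmetric tensors. Theorem 2 for $\mathbb P^2$ gives
$$1-P\le CN^2H.\tag{7.2}$$
In the sectors with $n<s$ we have $P=G_N$. So let $\psi$ have $n\ge s$ particles, and let $\phi(J)\in\mathcal H_{N-s}$ be its contraction with $\xi$ on $J$.

Suppose $J'$ arises from $J$ by moving $t$ to $t+1$. Then $\phi(J)-\phi(J')$ is the contraction of $(1-\Theta_t)\psi$ with $\xi$ on $J$. This contraction requires every site of $J$ to be occupied. In any configuration, at most $n^{s-1}$ fully occupied sets contain $t$. Hence
$$\mathcal D(\phi)\le Cn^{s-1}\langle\psi,H\psi\rangle.\tag{7.3}$$

On the other hand, $\sum_J\|\phi(J)\|^2=\langle\psi,\Xi\psi\rangle$, where $\Xi=\sum_J|\xi\rangle\langle\xi|_J$ commutes with $P$. The symmetric $n$-particle sector is the space of $n$ bosons in two modes. There $\Xi=Y^*Y/(2\,s!)$, where $Y=a_1^s-a_2^s$ and the $a_i$ are annihilation operators. Its kernel is the $n$-particle part of $\mathcal G_N$. The nonzero eigenvalues of $Y^*Y$ are those of $YY^*$ on $n-s$ bosons, and on that space
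$$YY^*=Y^*Y+\sum_{i=1}^2[a_i^s,a_i^{*s}]\ge s\sum_{i=1}^2(a_i^*a_i+1)^{s-1}\ge cn^{s-1}.$$
Consequently,
$$\sum_J\|\phi(J)\|^2\ge cn^{s-1}\|(P-G_N)\psi\|^2.$$
Combine this with (7.1) and (7.3). The factors $n^{s-1}$ cancel, leaving $P-G_N\le C\tau_NH$. Adding (7.2) gives $\gamma_N\ge c/\tau_N$. ∎

**Open problems.** Theorem 3 treats one series of singularities. The exponent for a general singular $X$ is not determined here, and neither is the existence of $\lim N^2\gamma_N$ for smooth $X$. Compactness in $\mathfrak M$ excludes families that degenerate to non-normal tuples. It would be interesting to include them, and to decide how far the method extends to other models with polynomial degeneracy, such as those of [20].
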